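\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=28mm,right=28mm,top=25mm,bottom=25mm]{geometry}
\usepackage{lmodern}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nc}{\mathcal N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Q}{\mathbb Q}
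\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title[Commutators and nonsplitting]
  {Commutators and diophantine definitions of nonsplitting
   over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Hu's theorem that nonsplitting is a diophantine
condition on central simple algebras of fixed degree over a global field.
The key step expresses disjointness of two ramification sets by one
identity between a reduced characteristic polynomial and the reduced norm
of a commutator. Brauer reciprocity then turns disjointness into a
certificate of nonsplitting. The argument is the same in every degree and
every characteristic, and uses no semilocal rings, Jacobson radicals,
symbol presentations, or roots of unity.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $K$ is a global field of arbitrary characteristic.

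\begin{definition}
A set $Y\subseteq K^d$ is \emph{diophantine over $K$} if, for some
$e\ge0$, it is the projection to $K^d$ of the zero set in $K^{d+e}$ of
finitely many polynomials with coefficients in $K$.
\end{definition}

One polynomial always suffices, because $K$ is not algebraically closed.
The class of diophantine sets is stable under finite unions, finite
intersections, projections, and preimages by polynomial maps.

Let $n\ge2$. An algebra with basis $e_1,\ldots,e_{n^2}$ is described by its
\emph{table} $(c_{ij}^k)\in K^{n^6}$, where $e_ie_j=\sum_kc_{ij}^ke_k$.
Write $\Cc_n(K)$ for the set of tables of central simple $K$-algebras of
degree $n$ in which $e_1=1$. We do not distinguish between a table and its
algebra. Our aim is a simple proof of the following theorem of Hu
\cite[Theorem~1.3]{Hu}.

\begin{theorem}\label{thm:main}
For every global field $K$ and every $n\ge2$, the set
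\[
 \Nc_n(K)=\{A\in\Cc_n(K):A\not\simeq M_n(K)\}
\]
is diophantine over $K$.
\end{theorem}

We deduce it from an explicit criterion. For a central simple $K$-algebra
$A$, let $\Delta(A)$ be the set of all places $v$, \emph{real places
included}, at which $A_v=A\otimes_KK_v$ is nonsplit. Let $\chi_z(X)$ denote
the reduced characteristic polynomial of an element $z$, and $\Nrd(z)$ its
reduced norm.

\begin{theorem}\label{thm:disjoint}
Let $B$ and $C$ be central simple $K$-algebras, with $B$ of prime degree
$\ell$ and $C$ of degree $m\ge2$. Then $\Delta(B)\cap\Delta(C)=\varnothing$
if and only if there are $x,y\in B$ and $z\in C$ such that
\begin{equation}\label{eq:key}
 \Nrd(x)=\Nrd(y)=1,\qquad \chi_z(X)=X^m-X-\Nrd(xy-yx).
\end{equation}
In particular, the pairs $(B,C)\in\Cc_\ell(K)\times\Cc_m(K)$ with
$\Delta(B)\cap\Delta(C)=\varnothing$ form a diophantine set.
\end{theorem}

In prime degree different from the characteristic, Theorem~\ref{thm:main}
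is a consequence of Morrison's work on nonnorms \cite{Morrison}. Both
Morrison and Hu start from the semilocal rings attached to an algebra by
Poonen \cite{Poonen} and Dittmann \cite{Dittmann}, and then define ideals
in those rings by means of symbol presentations. Over many global fields
the theorem now also follows from much deeper results, which assert that
every recursively enumerable set is diophantine \cite{BB,PV}. We use none
of these theorems.

The idea behind \eqref{eq:key} is that the residue ring of a division
algebra over a nonarchimedean local field is finite, hence commutative. So
$\Nrd(xy-yx)$ has positive valuation at each finite place of $\Delta(B)$.
There the right-hand side of \eqref{eq:key} has a simple root, which forces
$C$ to split. Where $B$ splits, $\Nrd(xy-yx)$ is unconstrained, and weak
approximation gives the converse. To pass to Theorem~\ref{thm:main}, we fix
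an algebra $D$ ramified at exactly two places. We show that $A$ is nonsplit
precisely when some class $k[A]+[D]$ is a sum of two classes with disjoint
ramification which separate those two places.

Several ingredients come from earlier work. The use of norm-one elements,
and of the local--global principle to realize a polynomial as a reduced
characteristic polynomial, is taken from Eisentr\"ager \cite{Eisentraeger},
Poonen \cite{Poonen}, and Dittmann \cite{Dittmann}. For $m=2$, the link
between $X^2-X-t$ and local splitting appears in
\cite[Section~4]{Daans}. Reciprocity is used to force an additional
ramified place by Koenigsmann \cite{Koenigsmann} and Daans \cite{Daans}.
The fixed algebra $D$, and the cancellation of a local invariant by a
multiple of $[A]$, are devices from \cite[Sections~4 and~6]{Hu}. The new
points, as far as we know, are the commutator criterion \eqref{eq:key} and
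the direct passage from disjointness to nonsplitting.
Section~\ref{sec:applications} compares the proofs and records the
following consequence, also due to Hu. Here $\SB_r(A)$ is the generalized
Severi--Brauer variety of right ideals of dimension $r\deg A$.

\begin{corollary}\label{cor:SB}
For $1\le r<n$, the set of $A\in\Cc_n(K)$ such that $\SB_r(A)$ has no
$K$-point is diophantine over $K$.
\end{corollary}

\section{Brauer-theoretic and diophantine preliminaries}

\subsection{Classical facts}
Besides weak approximation, Hensel's lemma, and Wedderburn's theorems, we
use the following textbook results.
\begin{enumerate}
\item[(B1)] The local invariant $\inv_v$ identifies $\Br(K_v)$ with
$\Q/\Z$, $\frac12\Z/\Z$, or $0$, according as $v$ is finite, real, or
complex. A finite extension of $K_v$ multiplies invariants by its degree.
The sequence
\[
 0\longrightarrow\Br(K)\longrightarrow\bigoplus_v\Br(K_v)
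 \xrightarrow{\ \sum\inv_v\ }\Q/\Z\longrightarrow0
\]
is exact \cite[Corollary~7.1.4 and Theorem~8.1.17]{NSW}.
\item[(B2)] The class of an algebra of degree $m$ is killed by $m$. Over a
global field, a class of order $m$ is represented by a division algebra of
degree $m$ \cite[Sections~29 and~32]{Reiner}.
\item[(B3)] A field extension of degree $m$ that splits a central simple
algebra of degree $m$ embeds in that algebra \cite[Section~13.3]{Pierce}.
\item[(B4)] If $v$ is finite and $H$ is a central division algebra over
$K_v$, then $v\circ\Nrd$ is a valuation on $H$ with finite residue division
ring \cite[Sections~12--14]{Reiner}.
\end{enumerate}

By (B1), the set $\Delta(A)$ is finite and never has exactly one element,
and it is empty only when $A$ is split. Let $u\ne w$ be places and let
$m\ge2$. Assume that $u$ is finite, and that either $w$ is finite, or $w$
is real and $m=2$. By (B1) and (B2) there is an algebra $D_m(u,w)$ of
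degree $m$ with
\[
 \inv_u=1/m,\qquad \inv_w=-1/m,\qquad \inv_v=0\quad(v\ne u,w).
\]

\subsection{Encoding by tables}
The tables of $A^{\op}$ and of $A\otimes A'$ (in the product basis,
beginning with $1\otimes1$) are polynomial in those of $A$ and $A'$. The
next lemma is routine, and versions of it are in \cite[Section~2.1]{Dittmann}
and \cite[Section~2.2]{Hu}.

\begin{lemma}\label{lem:encoding}
The set $\Cc_n(K)$ is diophantine. So is the relation $\chi_z=P$ between a
table $A\in\Cc_n(K)$, the coordinates of $z\in A$, and the coefficients of
a monic polynomial $P$ of degree $n$. Hence so is the relation
$\Nrd(z)=t$.
\end{lemma}
\begin{proof}
Associativity and $e_1=1$ are polynomial conditions. Granting them, $A$ is
central simple exactly when the natural map $A\otimes A^{\op}\to\End_K(A)$
is bijective. This says that its determinant, a polynomial in the table,
has an inverse in $K$.

Left multiplication by $z$ on $A$ has characteristic polynomial
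$\chi_z^{\,n}$, as one sees over a splitting field. By unique
factorization, a monic polynomial is determined by its $n$th power. Thus
$\chi_z=P$ if and only if left multiplication by $z$ has characteristic
polynomial $P^n$, and this is a system of polynomial equations. Finally,
$\Nrd(z)=(-1)^n\chi_z(0)$.
\end{proof}

\section{Commutators and local splitting}
In this section $v$ is a finite or real place of $K$. Finite places are
normalized to have value group $\Z$, with $v(0)=+\infty$. Define subsets
$I_v$ and $U_v$ of $K_v$ by
\[
\begin{array}{lll}
 I_v=\{t:v(t)>0\},&U_v=\{t:v(t)=-1\}&\text{if $v$ is finite},\\[2pt]
 I_v=[0,\infty),&U_v=(-\infty,-1)&\text{if $v$ is real}.
\end{array}
\]
In both cases $U_v$ is open and nonempty. We write $\SL_1(B)$ for the group
of elements of $B$ of reduced norm one.

\begin{lemma}[Commutators]\label{lem:commutator}
Let $B$ be a central simple $K_v$-algebra of prime degree $\ell$, and put
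\[
 T(B)=\{\Nrd(xy-yx):x,y\in\SL_1(B)\}.
\]
If $B$ is nonsplit, then $T(B)\subseteq I_v$. If $B$ is split, then
$T(B)=K_v$.
\end{lemma}
\begin{proof}
A nonsplit algebra of prime degree is a division algebra. If $v$ is real,
it is Hamilton's quaternion algebra, whose reduced norms are nonnegative.
If $v$ is finite, then $x,y\in\SL_1(B)$ are units for the valuation
$v\circ\Nrd$ of (B4). Their residues commute, since a finite division ring
is commutative. Hence $v(\Nrd(xy-yx))>0$.

Now let $B=M_\ell(K_v)$. Choose $x=\diag(d_1,\ldots,d_\ell)$ with distinct
entries and determinant one; for instance $d_i=\theta^{2i-\ell-1}$, with
$\theta\ne0$ not a root of unity. Given $b\in K_v$, let $W$ have entries
$1$ in the positions $(i,i+1)$ for $i<\ell$, entry $(-1)^{\ell-1}b$ in
position $(\ell,1)$, and zeros elsewhere. Thus $\det W=b$. Put
\[
 y=\diag(1-b,1,\ldots,1)+W.
\]
Only the identity and the cycle $(1\,2\cdots\ell)$ contribute to $\det y$,
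so $\det y=(1-b)+b=1$. The matrix $xy-yx=xW-Wx$ arises from $W$ by
multiplying the entry in position $(i,j)$ by $d_i-d_j$. Therefore
\[
 \det(xy-yx)=b\,(d_1-d_2)\cdots(d_{\ell-1}-d_\ell)(d_\ell-d_1),
\]
which runs through $K_v$ as $b$ does.
\end{proof}

\begin{lemma}[Trinomials]\label{lem:trinomial}
Let $C$ be a central simple $K_v$-algebra of degree $m\ge2$, and let
$f=X^m-X-t$ with $t\in K_v$.
\begin{enumerate}
\item If $t\in I_v$ and $f=\chi_z$ for some $z\in C$, then $C$ is split.
\item If $t\in U_v$, then $K_v(\alpha)$ splits $C$ for every root $\alpha$
of $f$. If moreover $v$ is finite, then $f$ is irreducible over $K_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The polynomial $f$ has a simple root $\lambda\in K_v$. For finite $v$
this is Hensel's lemma, since $0$ is a simple root of the reduction
$X^m-X$. For real $v$ it holds because $f(1)\le0$ and $f'\ge1$ on
$[1,\infty)$.

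Consider the right ideal $J=\{c\in C:(z-\lambda)c=0\}$. Over an algebraic
closure, $z$ becomes an $m\times m$ matrix whose $\lambda$-eigenspace is a
line, and $J$ becomes the space of matrices with all columns on that line.
So $\dim J=m$. The action $C^{\op}\to\End_{K_v}(J)$ is injective by
simplicity, and then bijective by dimension. Hence $C$ is split.

(2) Let $v$ be finite, and extend it to $K_v(\alpha)$. From
$v(\alpha^m-\alpha)=-1$ we get $v(\alpha)<0$, and then $v(\alpha)=-1/m$. So
$K_v(\alpha)/K_v$ has degree $m$. Thus $f$ is irreducible, and
$K_v(\alpha)$ splits $C$ by (B1) and (B2).

Let $v$ be real. If $m$ is odd, then $C$ is already split. If $m$ is even,
then $X^m-X\ge-1$ on $\R$, so $f$ has no real root and $K_v(\alpha)=\C$.
\end{proof}

\section{Disjoint ramification}
We need an easy case of weak approximation for $\SL_1$, and recall its
classical proof.

\begin{lemma}\label{lem:approximation}
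Let $B$ be a central simple $K$-algebra of degree $\ell$, and let $\Sigma$
be a nonempty finite set of places at which $B$ splits. Then $\SL_1(B)$ is
dense in $\prod_{v\in\Sigma}\SL_1(B_v)$.
\end{lemma}
\begin{proof}
The group $\SL_1(B_v)\simeq\SL_\ell(K_v)$ is generated by elementary
matrices, and each of these is the group commutator of a diagonal matrix
and an elementary matrix in $\GL_\ell(K_v)$. After inserting trivial
factors, we can therefore write a given tuple $(x_v)_{v\in\Sigma}$ as
\[
 x_v=\prod_{j=1}^ha_{j,v}b_{j,v}a_{j,v}^{-1}b_{j,v}^{-1},
 \qquad a_{j,v},b_{j,v}\in B_v^\times,
\]
with $h$ independent of $v$. By weak approximation in the vector space $B$,
choose $a_j,b_j\in B$ close to $a_{j,v},b_{j,v}$ for all $v\in\Sigma$.
These elements have nonzero reduced norm, so they are invertible. The
product $\prod_ja_jb_ja_j^{-1}b_j^{-1}$ lies in $\SL_1(B)$ and is close to
each $x_v$.
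\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
Assume \eqref{eq:key}, and let $v\in\Delta(B)$. Then $\Nrd(xy-yx)\in I_v$
by Lemma~\ref{lem:commutator}, so $C_v$ is split by
Lemma~\ref{lem:trinomial}(1). Hence the two ramification sets are disjoint.

Conversely, assume that they are disjoint. Choose a finite place
$v_0\notin\Delta(B)$ and put $\Sigma=\Delta(C)\cup\{v_0\}$. The algebra $B$
splits at every $v\in\Sigma$, so Lemma~\ref{lem:commutator} gives
$x_v,y_v\in\SL_1(B_v)$ with $\Nrd(x_vy_v-y_vx_v)\in U_v$. Since each $U_v$
is open, Lemma~\ref{lem:approximation} gives $x,y\in\SL_1(B)$ such that
\[
 t=\Nrd(xy-yx)\in U_v\qquad\text{for all }v\in\Sigma.
\]
Let $f=X^m-X-t$. By Lemma~\ref{lem:trinomial}(2) at $v_0$, the algebra
$L=K[X]/(f)$ is a field of degree $m$. By the same lemma, every completion
of $L$ above a place of $\Delta(C)$ splits $C$. The other completions split
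$C$ trivially. So $L$ splits $C$, by (B1) for the global field $L$, and $L$
embeds in $C$ by (B3). The image $z$ of $X$ has minimal polynomial $f$,
which has degree $m$. Hence $\chi_z=f$, and \eqref{eq:key} holds.

The last assertion of the theorem follows from Lemma~\ref{lem:encoding}.
\end{proof}

\section{Completion of the proof}

\subsection{Splitting at a fixed place}
\begin{lemma}\label{lem:fixed}
For a fixed finite place $s$ and fixed $m\ge2$, the set
$\{C\in\Cc_m(K):s\notin\Delta(C)\}$ is diophantine.
\end{lemma}
\begin{proof}
Choose finite places $u,u'$ such that $s,u,u'$ are distinct. Put
$Q=D_2(s,u)$ and $E=D_m(u,u')$, so that $\Delta(Q)=\{s,u\}$. The algebra
$C\otimes E^{\otimes j}$ has invariant $\inv_sC$ at $s$ and invariant
$\inv_uC+j/m$ at $u$. The latter vanishes for some $1\le j\le m$. Thus
\[
 s\notin\Delta(C)\quad\Longleftrightarrow\quad
 \bigvee_{j=1}^m\ \Delta(Q)\cap\Delta(C\otimes E^{\otimes j})=\varnothing,
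\]
and Theorem~\ref{thm:disjoint} applies.
\end{proof}

\subsection{The nonsplitting certificate}
Fix distinct finite places $s,s'$. For each prime $\ell\mid n$, fix a table
for $D_\ell=D_\ell(s,s')$.

\begin{proposition}\label{prop:certificate}
An algebra $A\in\Cc_n(K)$ is nonsplit if and only if there are a prime
$\ell\mid n$, an integer $1\le k\le n$, and $B\in\Cc_\ell(K)$ such that the
algebra $C=A^{\otimes k}\otimes D_\ell\otimes B^{\op}$ satisfies
\begin{equation}\label{eq:certificate}
 \Delta(B)\cap\Delta(C)=\varnothing,\qquad
 s\notin\Delta(C),\qquad s'\notin\Delta(B).
\end{equation}
\end{proposition}
\begin{proof}
At every place $v$ we have
\begin{equation}\label{eq:sum}
 \inv_vB+\inv_vC=k\inv_vA+\inv_vD_\ell.
\end{equation}

Suppose that \eqref{eq:certificate} holds and that $A$ is split. For
$v\ne s,s'$, the two invariants on the left of \eqref{eq:sum} have sum
zero. One of them vanishes by disjointness, so both do. Moreover
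$\inv_{s'}B=0$, while $\inv_sC=0$ gives $\inv_sB=1/\ell$. Hence
$\Delta(B)=\{s\}$, which contradicts (B1).

Conversely, let $A$ be nonsplit, so that $\Delta(A)$ has at least two
elements. Put $w=s$ if $s\in\Delta(A)$, and otherwise choose any
$w\in\Delta(A)\setminus\{s'\}$. The order of $\inv_wA$ divides $n$ and
exceeds $1$. Let $\ell$ be a prime factor of this order, and choose
$1\le k\le n$ with
\[
 k\inv_wA=-1/\ell.
\]
If $w=s$, take $B=M_\ell(K)$. Then $\Delta(B)=\varnothing$, and
\eqref{eq:sum} gives $\inv_sC=0$. If $w\ne s$, take $B=D_\ell(s,w)$; this
exists because $\ell=2$ when $w$ is real. Then $\Delta(B)=\{s,w\}$ does not
contain $s'$. Since $\inv_sA=0$ and $\inv_wD_\ell=0$, equation
\eqref{eq:sum} gives $\inv_sC=\inv_wC=0$. In both cases
\eqref{eq:certificate} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only finitely many pairs $(\ell,k)$ occur in
Proposition~\ref{prop:certificate}. For each of them, $C$ has the fixed
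degree $n^k\ell^2$, and its table is polynomial in the tables of $A$ and
$B$. By Lemma~\ref{lem:encoding}, Theorem~\ref{thm:disjoint}, and
Lemma~\ref{lem:fixed}, the pairs $(A,B)\in\Cc_n(K)\times\Cc_\ell(K)$
satisfying \eqref{eq:certificate} form a diophantine set. The union of the
projections of these sets to the first factor is $\Nc_n(K)$.
\end{proof}

\section{An application and comparison with earlier proofs}
\label{sec:applications}

\subsection{Generalized Severi--Brauer varieties}
\begin{proof}[Proof of Corollary~\ref{cor:SB}]
We follow \cite[Section~8.5]{Hu}. The variety $\SB_r(A)$ has a $K$-point
exactly when the index of $A$ divides $r$ \cite[Proposition~1.17]{KMRT}.
By (B2), this means that $A^{\otimes r}$ is split. The set in question is
therefore the preimage in $\Cc_n(K)$ of $\Nc_{n^r}(K)$ under the polynomial
map $A\mapsto A^{\otimes r}$.
\end{proof}

\subsection{Earlier proofs}
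\begin{remark}
Hu's proof shares with ours the exact sequence (B1), the equality of period
and index, and weak approximation. It needs in addition Dittmann's exact
description of the semilocal rings \cite[Proposition~2.9]{Dittmann}, which
rests on the existence of irreducible polynomials over finite fields with
prescribed trace and norm. It then constructs adapted Kummer and
Artin--Schreier presentations, a formula for the Jacobson radical, and
matched families of auxiliary algebras. Further arguments handle the places
above $\ell$, the real places, the descent from $K(\mu_\ell)$, and the
reduction to prime degree.

None of these steps occurs here. The reason is that no ring or ideal has to
be defined exactly. It is enough to have elements that lie in $I_v$ at the
ramified places and can be moved freely at the split ones, and commutators
supply them without any presentation of the algebra.
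\end{remark}

\begin{remark}
Nonsplitting is a recursively enumerable condition. It is therefore
diophantine over any global field in which all recursively enumerable sets
are diophantine. Bhargava and Burungale \cite{BB} prove this property for
totally real fields, and derive it for all number fields from the $abc$
conjecture, a proof of which has recently been announced. Pasten and Vidaux
\cite{PV} prove it for function fields whose constant field has
$q\equiv3\pmod4$ elements. These results are far stronger than
Theorem~\ref{thm:main}, but they depend on the
Davis--Putnam--Robinson--Matiyasevich theorem and on the arithmetic of
elliptic curves. The argument above needs only the classical theory of the
Brauer group.
\end{remark}

\end{document}
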